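\documentclass[aps,pre,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\def\rmd{{\rm d}}
\def\rme{{\rm e}}
\def\rmi{{\rm i}}
\def\rmc{{\rm c}}
\def\tw{t_{\rm w}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cC{{\cal C}}
\def\Ex{{\mathbb E}}
\def\ZZ{{\mathbb Z}}
\begin{document}
\title{Relaxation Exponent of the Two-Dimensional $XY$ Gauge Glass
under Deterministic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $XY$ gauge glass on the square lattice is studied under its full
nonlinear Hamiltonian dynamics. On the Nishimori line, Ozeki's aging relation
identifies the relaxation from the all-aligned state with an equilibrium
auto-correlation function, but leaves this function undetermined.
We prove that its $L^p$ mean over the time interval $[0,\tau]$ lies between
constant multiples of $\tau^{-(1+\epsilon)T/2\pi}$ and
$\tau^{-(1-\epsilon)T/2\pi}$, for any $\epsilon>0$ and $p\ge1$, once the
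temperature $T$ is low enough. The bounds hold for arbitrarily long times at
fixed $T$, and no ergodic hypothesis is made. Thus the spin-wave value $T/2\pi$
of the relaxation exponent is correct to leading order, and the dynamic
exponent tends to one as $T\to0$. In equilibrium the upper bound holds for
every configuration of the phase shifts.
\end{abstract}
\maketitle

\section{Introduction}

Slow relaxation is a characteristic property of disordered systems, and few
relaxation laws have been derived for short-range models.
A basic example is the gauge glass, an $XY$ model with random phase shifts,
which arises for magnets with random Dzyaloshinskii-Moriya couplings
\cite{RSN} and for disordered Josephson arrays \cite{GK}.
In two dimensions, renormalization group studies predict a
Kosterlitz-Thouless (KT) phase at weak disorder \cite{NSKL}.

The gauge transformation yields exact static identities on the Nishimori line
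of this model \cite{Nishimori,ON}.
Ozeki extended it to dynamics, first for Ising spins \cite{Ozeki95} and then
for the gauge glass with stochastic or deterministic time evolution
\cite{Ozeki03}. His main result is the aging relation. On the Nishimori line
it says that the magnetization $m(t)$ relaxing from the all-aligned state
equals the equilibrium auto-correlation function.
The relation does not say how either function behaves. In
Ref.~\cite{Ozeki03}, algebraic decay in the KT phase is taken as an input, and
for deterministic dynamics the relaxation itself rests on an assumed
ergodic theorem.

The expected answer comes from spin-wave theory. If the equations of motion are
linearized, the auto-correlation function decays as $t^{-T/2\pi}$ \cite{NF}.
Solvable harmonic models \cite{DMS} and simulations of the pure Hamiltonian
$XY$ model \cite{NER} also show a length growing linearly in time.
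The linearization is not controlled at long times, however, because sound
waves are damped, vortices are created, and the motion may be chaotic or may
possess unknown conservation laws. The rigorous results that we know of on
spin-wave exponents are static. They include the upper bound of McBryan and
Spencer \cite{MS}, the lower bound of Fr\"ohlich and Spencer \cite{FS}, and
recent work on the Villain model \cite{PW}. On the Nishimori line, Garban and
Spencer proved static long-range order in three or more dimensions \cite{GS}.

In this paper, we determine the relaxation exponent for the nonlinear
equations of motion. We show that it is $(1+o(1))T/2\pi$ as $T\to0$, where the
long-time limit is taken first. The main step is the upper bound on the
relaxation function. It uses a Bogoliubov-type inequality \cite{Mermin},
applied to a spin that has already been averaged over a long time.
The inequality shows that each further range of frequencies removes at least
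the spin-wave fraction of what remains.

Several ingredients are familiar. Dephasing by fluctuations of the conserved
charge is known as phase diffusion \cite{LY}. The bound on the propagation of
perturbations is of the type found in Ref.~\cite{MPPT}, and our lower bound
follows the idea of Mazur \cite{Mazur}. The lower bound also needs a static
estimate, which we prove by the estimator method of Refs.~\cite{AMMSS,GS}
together with a hierarchical decoder of the kind used for error correction
\cite{BH}. That estimate is auxiliary, and our claim concerns the dynamics.

The paper is arranged as follows. Section~\ref{sec:Model} introduces the model,
recalls the aging relation and states the results. The upper and lower bounds
are proved in sections~\ref{sec:Upper} and \ref{sec:Lower}.
Physical consequences are discussed in section~\ref{sec:PP}, and
section~\ref{sec:Sum} gives a summary. The static estimate is proved in the
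Appendix.

\section{Gauge Glass Model with Deterministic Dynamics}
\label{sec:Model}

\subsection{Model}
Let $\Lambda$ be a finite subset of $\ZZ^2$ containing the origin. Its bonds
are the nearest-neighbor pairs in $\Lambda$, so the boundary is free.
We set $J=k_{\rm B}=1$ and consider
\begin{equation}
\cH=-\sum_{\langle ij\rangle}\cos\eta_{ij},\qquad
\eta_{ij}=\phi_i-\phi_j+\omega_{ij},\qquad
\cH_{\rm tot}=\cH+\frac12\sum_i L_i^2 ,
\end{equation}
with $\omega_{ji}=-\omega_{ij}$. The equations of motion are
\begin{equation}
\dot\phi_i=L_i,\qquad \dot L_i=-\sum_{j\sim i}\sin\eta_{ij}.
\label{eom}
\end{equation}
They preserve the Gibbs distribution proportional to
$\exp(-K\cH_{\rm tot})$, where $K=1/T$. We write $\langle\cdots\rangle_K$ for
its average. The phase shifts are independent, with
\begin{equation}
P(\omega)=\prod_{\langle ij\rangle}
\frac{\exp(D\cos\omega_{ij})}{2\pi I_0(D)},
\end{equation}
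and their average is denoted by $[\cdots]_\rmc$. The Nishimori line is $K=D$.

The equilibrium auto-correlation function of one sample is
\begin{equation}
q_\omega(t)=\big\langle \rme^{\rmi\phi_0(t)-\rmi\phi_0(0)}\big\rangle_K .
\end{equation}
It is real and even, by stationarity and time reversal.
In the field quench, the spins start from $\phi_i=0$ and the momenta are
independent centered Gaussians of variance $T$. With
$\langle\cdots\rangle^{\bf F}_K$ denoting this average, the relaxation
function is
\begin{equation}
m(t)=\big[\langle \rme^{\rmi\phi_0(t)}\rangle^{\bf F}_K\big]_\rmc .
\end{equation}

\subsection{Aging Relation}
Let $K=D$, and draw $\omega$ from $P$ and $\phi$ from the Gibbs distribution.
Write $(\nabla\phi)_{ij}=\phi_i-\phi_j$, and let $Z$ be the partition function
of $\cH$. Since $Z$ is gauge invariant, the joint density of $(\eta,\phi)$ is
\begin{equation}
P(\eta-\nabla\phi)\,\frac{\exp(D\sum\cos\eta_{ij})}{Z(\eta)} .
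\end{equation}
Integration over $\phi$ cancels $Z(\eta)$ and leaves $P(\eta)$.
Hence $(\eta,L)$ has the same law in equilibrium as at the start of the field
quench. By (\ref{eom}), the increments $\phi_i(t)-\phi_i(0)$ depend only on the
initial $(\eta,L)$. Therefore
\begin{equation}
\big[\langle \rme^{\rmi\phi_0(t+\tw)-\rmi\phi_0(\tw)}\rangle^{\bf F}_D\big]_\rmc
=m(t)=[q_\omega(t)]_\rmc
\label{AR}
\end{equation}
for every waiting time $\tw$. This is the aging relation of
Ref.~\cite{Ozeki03} on the line $K=D$, here with Maxwellian initial momenta.

\subsection{Relaxation Laws}
For a function $u$ of time, define
\begin{equation}
\|u\|_{p,\tau}=\Big(\frac1\tau\int_0^\tau|u(t)|^p\,\rmd t\Big)^{1/p}.
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Fix $\epsilon\in(0,1)$ and $p\ge1$.
There is $T_0(\epsilon,p)>0$ such that, for each $T\le T_0$, the following
statements hold with a constant $C=C(T,\epsilon,p)$.

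{\rm(A)} For every $\Lambda$, every $\omega$ and every $\tau>0$,
\begin{equation}
\|q_\omega\|_{p,\tau}\le C\,\tau^{-(1-\epsilon)T/2\pi}.
\label{thmA}
\end{equation}

{\rm(B)} Let $K=D$ and $\tau\ge C$, and let $\Lambda$ contain the square
$|x|_\infty\le6\tau$. Then
\begin{equation}
C^{-1}\,\tau^{-(1+\epsilon)T/2\pi}\le\|m\|_{p,\tau}
\le C\,\tau^{-(1-\epsilon)T/2\pi}.
\label{thmB}
\end{equation}

{\rm(C)} For every $\Lambda$, every $\omega$ and every
$x\in\Lambda\setminus\{0\}$,
\begin{equation}
\Big\langle\Big|\lim_{\tau\to\infty}\frac1\tau\int_0^\tau
\rme^{\rmi\phi_0(t)-\rmi\phi_x(t)}\,\rmd t\Big|^2\Big\rangle_K
\le C\,|x|^{-(1-\epsilon)T/\pi}.
\label{thmC}
\end{equation}}

\noindent
The constants do not depend on $\Lambda$, so the bounds pass to the
thermodynamic limit. The absolute value is taken before the time average in
(A) and (B), so the decay is not caused by cancellation of oscillations.

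\section{Upper Bound}
\label{sec:Upper}
In this section $\omega$ is fixed and arbitrary. To treat higher powers of
$q_\omega$, we allow the system to consist of several independent copies of
$\Lambda$. Sites in different copies are regarded as infinitely far apart.

\subsection{Propagation of Perturbations}
A first variation $u$ of a solution of (\ref{eom}) satisfies
\begin{equation}
u_i(t)=u_i(0)+t\dot u_i(0)
-\int_0^t(t-s)\sum_{j\sim i}\cos\eta_{ij}(s)\,\{u_i(s)-u_j(s)\}\,\rmd s .
\end{equation}
The matrix in the integrand has range one, and its absolute row sums are at
most $8$. The $l$th iterate therefore connects $x$ to $y$ only if
$l\ge|x-y|$. Since $\sqrt8\,\rme<8$,
\begin{equation}
\Big|\frac{\partial\phi_x(t)}{\partial\phi_y}\Big|+
\Big|\frac{\partial\phi_x(t)}{\partial L_y}\Big|
\le(1+|t|)\sum_{l\ge|x-y|}\frac{(8t^2)^l}{(2l)!}
\le(1+|t|)\,\rme^{8|t|-2|x-y|},
\label{LR0}
\end{equation}
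where derivatives are taken with respect to the initial data.
Summing over $y$ gives, for $|t|\le\tau$,
\begin{equation}
\sum_{y:\,|y-x|\ge5\tau}\Big(
\Big|\frac{\partial\phi_x(t)}{\partial\phi_y}\Big|+
\Big|\frac{\partial\phi_x(t)}{\partial L_y}\Big|\Big)\le C\rme^{-\tau}.
\label{LR}
\end{equation}
Solutions are mapped to solutions by the rotation $\phi_i\to\phi_i+c$ and by
the boost $L_i\to L_i+c$, $\phi_i\to\phi_i+ct$. Consequently,
\begin{equation}
\sum_y\frac{\partial\phi_x(t)}{\partial\phi_y}=1,\qquad
\sum_y\frac{\partial\phi_x(t)}{\partial L_y}=t .
\label{sym}
\end{equation}

\subsection{Local Rotations and Boosts}
We work in the Hilbert space with inner product
$(F,G)=\langle\bar FG\rangle_K$. The time evolution $F(t)=\rme^{t\cL}F$ is
unitary, and
\begin{equation}
\cL=\rmi\Omega=\sum_i\Big(L_i\frac{\partial}{\partial\phi_i}
-\frac{\partial\cH}{\partial\phi_i}\frac{\partial}{\partial L_i}\Big)
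\end{equation}
with $\Omega$ self-adjoint. For a real function $\psi$ on the sites, put
\begin{equation}
X=\sum_i\psi_i\frac{\partial}{\partial\phi_i},\quad
B=\sum_i\psi_i\frac{\partial}{\partial L_i},\quad
|\psi|^2=\sum_i\psi_i^2,\quad
\cE=\sum_{\langle ij\rangle}(\psi_i-\psi_j)^2 .
\end{equation}
The adjoints are $X^\dagger=-X+K(X\cH)$ and
$B^\dagger=-B+K\sum_i\psi_iL_i$. Direct differentiation gives
\begin{equation}
B\cL-\cL B=X,\qquad \cL B^\dagger=B^\dagger\cL-X^\dagger .
\label{comm}
\end{equation}
Let $G$ be bounded, with bounded first derivatives. Integration by parts gives
\begin{align}
\|B^\dagger G\|^2&=\|BG\|^2+K|\psi|^2\|G\|^2,\label{normB}\\
\|X^\dagger G\|^2&=\|XG\|^2+K\big\langle(X^2\cH)|G|^2\big\rangle_K
\le\|XG\|^2+K\cE\|G\|^2 .\label{normX}
\end{align}
The last step uses $X^2\cH=\sum(\psi_i-\psi_j)^2\cos\eta_{ij}\le\cE$.
This is the only place where the size of the interaction enters sharply.

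Now let $F$ be smooth, and suppose that $F$ and $\cL F$ are bounded with
bounded first derivatives. By (\ref{comm}), $\cL BF$ and $\cL B^\dagger F$ are
square integrable, so $BF$ and $B^\dagger F$ belong to the domain of $\cL$.
For $\theta>0$, split $F=F_<+F_>$ by the spectral projections of $\Omega$ on
$|\Omega|\le\theta$ and $|\Omega|>\theta$. The two identities in (\ref{comm})
give
\begin{align}
(F,XF)&=(B^\dagger F,\cL F)+(\cL F,BF),\\
(B^\dagger F,\cL F_>)&=(X^\dagger F,F_>)-(B^\dagger\cL F,F_>).
\end{align}
The Schwarz inequality then yields
\begin{equation}
|(F,XF)|\le\big(\|X^\dagger F\|+\|B^\dagger\cL F\|\big)\|F_>\|
+\|B^\dagger F\|\,\|\cL F_<\|+\|\cL F\|\,\|BF\| .
\label{key}
\end{equation}
We shall choose $F$ and $\psi$ so that only the term
$\|X^\dagger F\|\,\|F_>\|$ matters on the right.

\subsection{Spectral Weight at Low Frequencies}
Consider an observable
\begin{equation}
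f=\exp\Big(\rmi\sum_{l=1}^n s_l\phi_{x_l}\Big),\qquad s_l=\pm1,
\end{equation}
whose sites are at mutual distances at least $\rho\le\infty$.
Let $\nu$ be its spectral measure, so that
$(f,f(t))=\int\rme^{\rmi wt}\rmd\nu(w)$, and put
$\Phi(\theta)=\nu([-\theta,\theta])$.

\medskip\noindent{\bf Proposition 1.} {\it Fix $n$ and $\epsilon\in(0,1)$, and
let $a=(1-\epsilon)nT/2\pi$. If $T$ is small enough, depending only on $n$ and
$\epsilon$, then}
\begin{equation}
\Phi(\theta)\le C(T,n,\epsilon)\,\theta^{a}
\qquad\mbox{\it for all $\theta>0$ with $\theta\ge1/\rho$.}
\label{holder}
\end{equation}

\medskip\noindent{\it Proof.} Put $\delta=\epsilon/20$,
$N=\lceil1/\delta\rceil$ and $\vartheta=T\ln K$.
In this proof $C$ depends only on $n$ and $\epsilon$, and $o(1)$ refers to
$T\to0$. We may assume $a\le1/2$.

{\it Step 1: choice of a scale.}
Fix $\theta'>0$ with $\theta'\ge1/\rho$. The function
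$\Phi(\theta)\theta^{-a}$ is upper semicontinuous and vanishes at infinity.
It therefore attains its maximum over $\theta\ge\theta'$, at some point
$\theta_*$. We shall find $\bar\theta(T)\in(0,1)$ such that
\begin{equation}
\theta_*\le\bar\theta\qquad\mbox{and}\qquad\Phi(\theta_*)\ge\theta_*^a
\label{contra}
\end{equation}
cannot both hold. The maximum is then at most $\bar\theta^{-a}$, which proves
(\ref{holder}).

Assume (\ref{contra}). Replace $f$ by $f/\Phi(\theta_*)^{1/2}$, and let $\mu$
be the image of the new spectral measure under $w\mapsto|w|$.
By the definition of $\theta_*$,
\begin{equation}
\mu([0,\theta_*])=1,\qquad
\mu((\theta_*,y])\le(y/\theta_*)^a-1\quad(y\ge\theta_*).
\label{record}
\end{equation}
Define frequencies
\begin{equation}
\theta_j=\theta_*K^{1+j(1/4+2\delta)},\qquad j=0,\dots,N .
\end{equation}
We claim that, for each $j<N$,
\begin{equation}
\mu((\theta_j,\theta_{j+1}])\ge\frac{1-o(1)}{1+\delta}\,
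\frac{n\vartheta}{8\pi}.
\label{window}
\end{equation}

{\it Step 2: the time-averaged observable.}
Fix $j<N$, and set $\theta=\theta_j$ and $\tau=K^{-1/4-\delta}/\theta$.
Thus $\tau\theta_{j+1}=K^\delta$ and
\begin{equation}
K^{-N-1}\le\tau\theta_*\le K^{-5/4}.
\label{taurange}
\end{equation}
In particular, $\tau$ is as large as we wish if $\bar\theta$ is small.
Choose once and for all an even, nonnegative, smooth function $k$, supported
in $(-1,1)$, with integral one. Let $\chi(y)=\int k(s)\rme^{\rmi ys}\rmd s$ and
$\chi_1(y)=y\chi(y)$. These are Schwartz functions, with
$|\chi|\le\chi(0)=1$. Put
\begin{equation}
F=\int k(s)f(\tau s)\,\rmd s=\chi(\tau\Omega)f .
\end{equation}
Then
$\cL F=-\tau^{-1}\int k'(s)f(\tau s)\rmd s=\rmi\tau^{-1}\chi_1(\tau\Omega)f$.
By (\ref{LR0}), $F$ has the regularity required for (\ref{key}).

Equations (\ref{record}) and (\ref{taurange}) and the inequality
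$\rme^y-1\le y\rme^y$ imply
\begin{equation}
\mu((\theta_*,u/\tau])\le(uK^{N+1})^a-1\le C\vartheta u\qquad(u\ge1).
\label{tail}
\end{equation}
Summing over dyadic values of $u$, we see that each of
$|\chi|^2,|\chi'|^2,|\chi_1|^2,|\chi_1'|^2$, evaluated at $\tau y$, has
$\mu$-integral at most $C\vartheta$ over $y>\theta_*$.
On $y\le\theta_*$ we have $\tau y\le K^{-5/4}$. Hence
\begin{equation}
\|F\|=1+o(1),\qquad
\|\cL F\|\le C\sqrt\vartheta/\tau,\qquad
\|\cL F_<\|\le\theta_*+C\theta\sqrt\vartheta\le C\theta\sqrt\vartheta .
\label{est1}
\end{equation}
The rapid decay of $\chi$ and (\ref{tail}) also give
\begin{equation}
\|F_>\|^2\le\mu((\theta_j,\theta_{j+1}])+C\vartheta K^{-\delta}.
\label{est2}
\end{equation}

{\it Step 3: the profile.}
Let $\psi^{(0)}(r)$ equal $1$ for $r\le5\tau$, vanish for
$r\ge5\tau K^{1/4}$, and be linear in $\ln r$ in between. Set
\begin{equation}
\psi_y=\frac1n\sum_{l=1}^n s_l\,\psi^{(0)}(|y-x_l|).
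\end{equation}
By (\ref{taurange}) and $\theta_*\ge1/\rho$, we have
$5\tau K^{1/4}\le5\rho/K$. Since also $\rho\ge1/\bar\theta$, the $n$ supports
are disjoint and not adjacent. The Dirichlet sum of one profile on $\ZZ^2$ is a
Riemann sum, which tends to $2\pi/\ln K^{1/4}$ as $\tau\to\infty$.
Restriction to $\Lambda$ only removes terms. For small $\bar\theta$ we
therefore have
\begin{equation}
\cE\le(1+\delta)\frac{8\pi}{n\ln K},\qquad|\psi|\le C\tau K^{1/4}.
\label{psi}
\end{equation}

Within distance $5\tau$ of $x_l$, the profile is the constant $s_l/n$.
By (\ref{LR}) and (\ref{sym}), for $|t|\le\tau$,
\begin{equation}
|Xf(t)-\rmi f(t)|+|Bf(t)-\rmi t f(t)|
\le C\rme^{-\tau}\Phi(\theta_*)^{-1/2}\le C\rme^{-\tau}\theta_*^{-1/2}.
\end{equation}
By (\ref{taurange}), the right side is at most $T$ if $\bar\theta(T)$ is small.
We now fix $\bar\theta$ so that this and the preceding requirements hold, with
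$\tau\ge1$. Integration against $k$ and $k'$ gives, up to errors of norm at
most $CT$,
\begin{equation}
XF=\rmi F,\qquad BF=\tau\chi'(\tau\Omega)f,\qquad
B\cL F=\rmi\chi_1'(\tau\Omega)f .
\end{equation}
In particular,
\begin{equation}
|(F,XF)|=1+o(1),\quad\|XF\|=1+o(1),\quad
\|BF\|\le C\tau,\quad\|B\cL F\|\le C .
\label{est3}
\end{equation}

{\it Step 4: the weight of one frequency window.}
Insert (\ref{est1}), (\ref{psi}) and (\ref{est3}) into (\ref{normB}) and
(\ref{normX}). The terms in (\ref{key}) satisfy
\begin{align}
\|X^\dagger F\|^2&\le(1+o(1))(1+\delta)\,\frac{8\pi}{n\vartheta},\label{main}\\
\|B^\dagger\cL F\|&\le CK^{3/4}\sqrt\vartheta=CK^{1/4}\sqrt{\ln K}
=o(\vartheta^{-1/2}),\\
\|B^\dagger F\|\,\|\cL F_<\|&\le CK^{3/4}\tau\theta\sqrt\vartheta
=CK^{-\delta}\sqrt{\ln K}=o(1),\\
\|\cL F\|\,\|BF\|&\le C\sqrt\vartheta=o(1).
\end{align}
Thus (\ref{key}) gives
$\|F_>\|^2\ge(1-o(1))\,n\vartheta/\{8\pi(1+\delta)\}$.
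Together with (\ref{est2}), this proves (\ref{window}).

{\it Step 5: summation.}
Add (\ref{window}) over the $N$ windows and compare with (\ref{record}) at
$y=\theta_N$:
\begin{equation}
\frac{1-o(1)}{1+\delta}\,\frac{Nn\vartheta}{8\pi}
\le(1+o(1))\,a\,\{1+N(1/4+2\delta)\}\ln K .
\end{equation}
Since $1/N\le\delta$, this implies
\begin{equation}
1-\epsilon\ge\frac{1-o(1)}{(1+\delta)(1+12\delta)}\ge1-14\delta-o(1).
\end{equation}
For small $T$ this contradicts $\epsilon=20\delta$. \hfill$\square$

\subsection{Time Averages}
Choose an even $n\ge p$, take $n$ independent copies of the sample, and let $f$
be the product of the $n$ spins at their origins. Then $\rho=\infty$ and
$(f,f(t))=q_\omega(t)^n\ge0$. Hence
\begin{equation}
\int_0^\tau q_\omega(t)^n\rmd t
\le\int_{-2\tau}^{2\tau}\Big(1-\frac{|t|}{2\tau}\Big)q_\omega(t)^n\rmd t
=2\tau\int\Big(\frac{\sin w\tau}{w\tau}\Big)^2\rmd\nu(w)
\le C\tau^{1-a}.
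\end{equation}
The last step follows from (\ref{holder}) by summing over dyadic ranges of
$|w|\tau$. Since $\|\cdot\|_{p,\tau}\le\|\cdot\|_{n,\tau}$, we obtain
(\ref{thmA}). The aging relation (\ref{AR}) and Minkowski's inequality then
give the upper bound in (\ref{thmB}).

For (\ref{thmC}), take one copy and $f=\rme^{\rmi\phi_0-\rmi\phi_x}$, so that
$n=2$ and $\rho=|x|$. The time average exists by the theorems of Birkhoff and
von Neumann, which need only stationarity. Its squared norm is
$\nu(\{0\})\le\Phi(1/|x|)$, and Proposition 1 applies.

\section{Lower Bound}
\label{sec:Lower}
Let $K=D$ and $f=\rme^{\rmi\phi_0}$. Let $S_R$ be the square
$|x|_\infty\le R$, and suppose $S_{R+1}\subset\Lambda$.
Denote by $f_R$ the conditional Gibbs average of $f$, given the spins outside
$S_R$. The static order at distance $R$ is measured by
\begin{equation}
G_R=\big[\langle|f_R|^2\rangle_D\big]_\rmc .
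\end{equation}

The function $f_R$ depends only on the spins $\phi_y$ adjacent to $S_R$.
Its derivative in such a spin is $K$ times the covariance of $f$ with one sine,
so $|\partial f_R/\partial\phi_y|\le K$. A Gaussian integration by parts in
$L_y$ gives
\begin{equation}
\frac{\rmd}{\rmd t}(f_R,f(t))=-(\cL f_R,f(t))
=-T\sum_y\Big(\frac{\partial f_R}{\partial\phi_y},
\frac{\partial f(t)}{\partial L_y}\Big).
\end{equation}
Take $R=\lceil5\tau\rceil$ and $0\le t\le\tau$. By (\ref{LR}), the right side
is at most $C\rme^{-\tau}$ in modulus. Since $(f_R,f)=\|f_R\|^2$,
\begin{equation}
\big|\,[(f_R,f(t))]_\rmc-G_R\big|\le C\tau\rme^{-\tau}.
\label{slow}
\end{equation}
By the aging relation,
\begin{equation}
M(\tau)\equiv\Big[\Big\|\frac1\tau\int_0^\tau f(t)\rmd t\Big\|^2\Big]_\rmc
=\frac2\tau\int_0^\tau\Big(1-\frac t\tau\Big)m(t)\,\rmd t
\le2\|m\|_{p,\tau}.
\end{equation}
Averaging (\ref{slow}) over $t$ and applying the Schwarz inequality, we get
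$\{G_RM(\tau)\}^{1/2}\ge G_R-C\tau\rme^{-\tau}$. Therefore
\begin{equation}
2\|m\|_{p,\tau}\ge G_{\lceil5\tau\rceil}-2C\tau\rme^{-\tau}.
\label{mazur}
\end{equation}
The following static estimate is proved in the Appendix.

\medskip\noindent{\bf Proposition 2.} {\it There are absolute constants
$c,C>0$ such that, for $K=D$, all sufficiently small $T$ and all sufficiently
large $R$,}
\begin{equation}
G_R\ge c\,R^{-(1+C\sqrt T)\,T/2\pi}.
\label{static}
\end{equation}

\noindent
Equations (\ref{mazur}) and (\ref{static}) give the lower bound in
(\ref{thmB}). This completes the proof of the Theorem.

\section{Physical Properties}
\label{sec:PP}

\subsection{Dynamic Exponent on $K=D$}
Reading (\ref{mazur}) in the opposite direction, the upper bound in
(\ref{thmB}) gives $G_R\le CR^{-(1-\epsilon)T/2\pi}$.
Thus the decay exponent of $G_R$ in space and that of $\|m\|_{p,\tau}$ in time
are both
\begin{equation}
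\frac{1+o(1)}{2\pi D}\qquad(D\to\infty).
\end{equation}
Here an exponent means either the upper or the lower limit of the ratio of
logarithms. The dynamic exponent is the ratio of the static exponent to the
temporal one, and so
\begin{equation}
z=1+o(1).
\end{equation}
By (\ref{AR}), the same law holds for the two-time correlation function of the
field quench at every waiting time.

\subsection{Typical Times}
Chebyshev's inequality and (\ref{thmA}) show that
\begin{equation}
|q_\omega(t)|\le\tau^{-(1-2\epsilon)T/2\pi}
\end{equation}
for all $t\le\tau$ outside a set of relative measure
$C\tau^{-\epsilon pT/2\pi}$. The same is true of $m(t)$ on the Nishimori line.
Thus revivals above the spin-wave law, if they occur, occupy a vanishing
fraction of time.

\subsection{Strong Disorder}
Statements (A) and (C) hold sample by sample, and hence at every $D$,
including the fully random model. The absence of static glass order in two
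dimensions \cite{NK} is a statement about Gibbs averages. A molecular dynamics
calculation instead measures time averages along a trajectory, which might be
confined to a small part of phase space. Equation (\ref{thmC}) shows that such
confinement cannot produce long-range order: the mean square of the
time-averaged correlation decays at least with the spin-wave exponent $T/\pi$,
to leading order.

\section{Summary}
\label{sec:Sum}
We have determined the relaxation of the two-dimensional gauge glass on the
Nishimori line under the nonlinear Hamiltonian dynamics. The common value of
the two sides of Ozeki's aging relation decays, in every fixed $L^p$ time
mean, with exponent $(1+o(1))/2\pi D$. The result holds for arbitrarily long
times, and it replaces the assumption of ergodic relaxation for this
observable by a proof. The upper bound is valid in equilibrium for arbitrary
phase shifts, and the lower bound shows that its constant $1/2\pi$ cannot be
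improved.

The exponent is obtained only to leading order in $T$, so the multicritical
point is not covered. We have not proved a bound at every individual time,
nor a relaxation law for the field quench at $K\ne D$.

\appendix
\section{Static Order on the Nishimori Line}
We prove Proposition 2. The idea is to recover the real flux through each
plaquette from its value modulo $2\pi$, up to neutral clusters of errors, and
then to estimate $\phi_0$ by a linear formula.

For a bond $e$ with an endpoint in $S_R$, let $\xi_e\in[-\pi,\pi)$ represent
$\eta_e$. On all other bonds of $\ZZ^2$ put $\xi_e=0$.
Let $\Ex$ denote the combined thermal and random average.
By section~\ref{sec:Model}, the $\xi_e$ are independent and symmetric, with
\begin{equation}
\Ex\,\xi_e^2\le T(1+CT),\qquad{\rm Prob}(|\xi_e|\ge\pi/4)\le C\rme^{-c/T}.
\end{equation}
For bond fields, we write $a\cdot\xi=\sum_ea_e\xi_e$ and $|a|^2=a\cdot a$.
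The circulation of $\xi$ around a plaquette $z$ is $(\rmd\xi)_z$.
In the first subsection, distances are maximum-norm distances between centers
of bonds and plaquettes.

\subsection{Reconstruction of the Flux}
Let $r_0$ be a large absolute constant and $r_{k+1}=r_k^{3/2}$.
For small $T$ we construct a real plaquette field $b^k$ and an integer bond
field $n^k$. We put
\begin{equation}
\zeta^k=\xi-2\pi n^k,\qquad v^k=(b^k-\rmd\zeta^k)/2\pi ,
\end{equation}
so that $b^k$ is the estimated flux and $v^k$ is the remaining error.
They will have the following properties.
\begin{itemize}
\item[(i)] The field $b^k$ is a function of $\rmd\xi$ modulo $2\pi$, and
$b^k\equiv\rmd\xi$ modulo $2\pi$. In particular, $v^k$ is integer valued.
\item[(ii)] Each value of $b^k$, $n^k$ or $v^k$ is a function of the $\xi_e$
within distance $r_k$. It is almost surely odd in these variables, vanishes
when they vanish, and is bounded by $r_k^{10}$.
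\item[(iii)] ${\rm Prob}(v^k_z\ne0)\le T^2r_k^{-100}$.
\item[(iv)] For $k\ge1$ and any deterministic $a$,
$\{\Ex\,(a\cdot(\zeta^k-\zeta^{k-1}))^2\}^{1/2}\le T|a|/r_{k-1}$.
\end{itemize}
We start from $n^0=0$, with $b^0$ the principal value of $\rmd\xi$.
Then $v^0_z\ne0$ requires $|\xi_e|\ge\pi/4$ on a bond of $z$, so (i)--(iii)
hold. Property (iv), at all levels up to $k$, implies
\begin{equation}
\Ex\,(a\cdot\zeta^k)^2\le T(1+C\sqrt T)\,|a|^2 .
\label{var}
\end{equation}

{\it Detection.} Suppose level $k$ has been constructed. Write $r=r_k$,
$\ell=r^{6/5}$ and $s_j=4^jr$, and let $J$ be the largest integer with
$2s_J\le\ell$. For large $r_0$ we have $J\ge16$ and $J\ge c\ln r$.
For a plaquette $z$ and $1\le j\le J$, let $h_{z,j}$ be the plaquette function
which equals $1$ up to distance $s_j$ from $z$ and decreases linearly to $0$ at
distance $2s_j$. Then
\begin{equation}
\frac1{2\pi}\sum_y h_{z,j}(y)\,b^k_y=\sum_yh_{z,j}(y)\,v^k_y
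+\frac{Y_{z,j}}{2\pi},\qquad
Y_{z,j}=\sum_yh_{z,j}(y)\,(\rmd\zeta^k)_y .
\label{vote}
\end{equation}
The $j$th vote at $z$ is the integer nearest to the left side, with ties
rounded toward zero. Let $\hat v_z$ be the value that receives more than $J/2$
votes, or zero if there is none.

After summation by parts, $Y_{z,j}$ pairs $\zeta^k$ with the differences of
$h_{z,j}$, whose squares have bounded sum. Thus $\Ex\,Y_{z,j}^2\le CT$ by
(\ref{var}). These differences live on annuli more than $2r$ apart, so the
$Y_{z,j}$ are independent for different $j$.
Call $z$ noisy if $|Y_{z,j}|\ge\pi$ for at least $J/4$ values of $j$.
For small $T$, uniformly in $k$,
\begin{equation}
{\rm Prob}(z\mbox{ is noisy})\le2^J(CT)^{J/4}\le T^2r^{-200}.
\label{noisy}
\end{equation}

{\it Correction.} Select $z$ if $\hat v_z\ne0$ and $z$ is lexicographically
first among the plaquettes within distance $3\ell$ of it with nonzero $\hat v$.
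At each selected $z$, subtract $2\pi\hat v_z$ from $b^k_z$ and $\hat v_z$ from
$v^k_z$. Call the resulting fields $b^{k+1}$ and $\tilde v$.

Join two plaquettes of the support of $\tilde v$ if their distance is at most
$3\ell$. Consider each connected component that has diameter at most $3\ell$
and total charge zero. Move all its charges to its lexicographically first
plaquette along dual paths, first horizontally and then vertically.
This defines an integer bond field $\delta n$ such that
$\rmd\,\delta n=-\tilde v$ on these components and $\rmd\,\delta n=0$
elsewhere. Put $n^{k+1}=n^k+\delta n$. Then $v^{k+1}$ equals $\tilde v$ with
these components erased.

Property (i) is preserved. The new fields are odd, their range is at most
$r+C\ell\le r^{3/2}$, and their size is at most $C\ell^4r^{10}\le r^{15}$.
This proves (ii).

{\it Proof of} (iii). Fix a plaquette $z_0$, and let $\cC$ be the part of the
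support of $v^k$ within distance $20\ell$ of $z_0$.
Suppose that $\cC$ has diameter at most $2r$ and that no plaquette within
distance $20\ell$ is noisy. We show that $v^{k+1}_{z_0}=0$.

Let $Q$ be the total charge of $\cC$, and let $z$ be within $19\ell$ of $z_0$.
For all $j$ except possibly one, $h_{z,j}$ is identically $0$ or identically
$1$ on $\cC$. By (\ref{vote}), fewer than $J/4+1\le J/2$ votes lie outside
$\{0,Q\}$, so $\hat v_z\in\{0,Q\}$. Moreover, $\hat v_z=Q$ if $z\in\cC$, and
$\hat v_z=0$ if $\cC$ is empty or at distance at least $\ell$ from $z$.

If $\cC$ is empty or at distance at least $\ell$ from $z_0$, then
$\tilde v_{z_0}=0$ and we are done. Otherwise, the plaquettes $z$ just
considered with $\hat v_z\ne0$ lie within $\ell$ of $\cC$, and form a set of
diameter at most $3\ell$. Exactly one is selected if $Q\ne0$, and none if
$Q=0$. Within $19\ell$ of $z_0$, the field $\tilde v$ therefore has total
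charge zero, and its support has diameter at most $3\ell$ and lies within
$3\ell$ of $z_0$. This support is erased.

Values of $v^k$ more than $2r$ apart are independent. Hence the supposition
fails with probability at most
\begin{equation}
C\ell^4T^4r^{-200}+C\ell^2T^2r^{-200}\le T^2r^{-150}=T^2r_{k+1}^{-100}.
\end{equation}

{\it Proof of} (iv). If $\delta n_e\ne0$, then within distance $5\ell$ of $e$
there is a noisy plaquette or a nonzero $v^k$. This has probability at most
$C\ell^2T^2r^{-100}$. The variables $\delta n_e$ have mean zero and size at
most $r^{15}$, and each is correlated with at most $Cr^3$ others. Thus
\begin{equation}
\Ex\,(2\pi a\cdot\delta n)^2\le Cr^{33}\ell^2T^2r^{-100}|a|^2
\le T^2r^{-2}|a|^2 ,
\end{equation}
and the induction is complete.

\subsection{A Gauge Covariant Function}
Let $g_e$ be $1/2\pi$ times the signed angle subtended at the origin by the
bond dual to $e$. This is a unit flow out of the origin, so
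$g\cdot\nabla\lambda=\lambda_0$ for finitely supported $\lambda$.
Let $x_e$ be the midpoint of $e$ and $\hat e$ its direction. Then
$g_e=\hat e\cdot x_e/(2\pi|x_e|^2)+O(|x_e|^{-2})$, where distances are now
Euclidean. Hence
\begin{equation}
\cE_j\equiv\sum_{2^j<|x_e|\le2^{j+1}}g_e^2=\frac{\ln2}{2\pi}+O(2^{-j}).
\label{shell}
\end{equation}

Let $N$ be the first index with $r_N\ge\sqrt R$. For large $R$ we have
$r_N\le R^{3/4}$, so the fields of level $N$ vanish beyond distance $4R$.
If $\sum_zb^N_z\ne0$, put $W=0$. Otherwise $(b^N-\rmd\xi)/2\pi$ is an integer
field with finite support and zero sum. There is then a finitely supported
$\tilde\xi\equiv\xi$ modulo $2\pi$ with $\rmd\tilde\xi=b^N$, and we put
\begin{equation}
W=\exp(\rmi g\cdot\tilde\xi).
\end{equation}
Two choices of $\tilde\xi$ differ by $2\pi$ times the gradient of a finitely
supported integer function, so $W$ is well defined.

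If $\lambda$ is supported in $S_R$, the change $\eta\to\eta+\nabla\lambda$
leaves $b^N$ fixed by (i), and multiplies $W$ by $\rme^{\rmi\lambda_0}$.
Taking $\lambda=\phi$ on $S_R$, we find $W=W'f$, where $|W'|\le1$ and $W'$
depends only on $\omega$ and the spins outside $S_R$. Therefore
\begin{equation}
|\Ex\,W|^2=|\Ex\,W'f_R|^2\le G_R .
\label{CS}
\end{equation}
When $v^N$ vanishes everywhere, we may take $\tilde\xi=\zeta^N$.
By (iii), the opposite event has probability at most $CR^2R^{-50}$. Thus
\begin{equation}
\Ex\,W=\Ex\exp(\rmi g\cdot\zeta^N)+O(R^{-1}).
\label{Wz}
\end{equation}

\subsection{Average over Scales}
Define
\begin{equation}
A_j=\Ex\exp\Big(\rmi\sum_{|x_e|\le2^j}g_e\zeta^N_e\Big),
\end{equation}
which is real by oddness. Fix $j_0$ with $2^{j_0/2}\ge r_0$.
By (\ref{var}), $A_{j_0}\ge1-CT$.

For $j\ge j_0$, let $k\le N$ be the largest index with $r_k\le2^{j/2}$.
Either $k=N$ or $r_k>2^{j/3}$. By (iv), replacing $\zeta^N$ by $\zeta^k$
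changes $A_j$ and $A_{j+1}$ by at most $CT\sqrt j\,2^{-j/3}$.
Next delete from $A_{j+1}$ the bonds with $2^j<|x_e|\le2^j+3r_k$.
Their sum of $g_e^2$ is at most $C2^{-j/2}$, so by (\ref{var}) the change is at
most $C\sqrt T\,2^{-j/4}$. The remaining inner and outer sums are independent
by (ii), and the outer one is odd. Using $\cos y\ge1-y^2/2$ and (\ref{var}),
we obtain
\begin{equation}
A_{j+1}=\gamma_jA_j+O(\sqrt T\,2^{-j/4}),\qquad
1-\tfrac12T(1+C\sqrt T)\,\cE_j\le\gamma_j\le1 .
\end{equation}
By (\ref{shell}), the product $\Gamma_j=\prod_{j_0\le i<j}\gamma_i$ satisfies
\begin{equation}
\Gamma_j\ge c\,2^{-j(1+C\sqrt T)T/4\pi}\ge c\,2^{-j/8}.
\end{equation}
Thus $A_{j+1}/\Gamma_{j+1}-A_j/\Gamma_j=O(\sqrt T\,2^{-j/8})$. These errors are
summable, so $A_j\ge\Gamma_j/2$ for all $j\ge j_0$ when $T$ is small.
Choose $j$ with $4R\le2^j<8R$. Then (\ref{Wz}) gives
$|\Ex\,W|\ge cR^{-(1+C\sqrt T)T/4\pi}$ for large $R$, and (\ref{CS}) gives
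(\ref{static}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{RSN} M. Rubinstein, B. Shraiman and D. R. Nelson,
Phys. Rev. B {\bf 27}, 1800 (1983).
\bibitem{GK} E. Granato and J. M. Kosterlitz,
Phys. Rev. B {\bf 33}, 6533 (1986).
\bibitem{NSKL} T. Nattermann, S. Scheidl, S. E. Korshunov and M. S. Li,
J. Phys. I France {\bf 5}, 565 (1995).
\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. {\bf 66}, 1169 (1981).
\bibitem{ON} Y. Ozeki and H. Nishimori, J. Phys. A {\bf 26}, 3399 (1993).
\bibitem{Ozeki95} Y. Ozeki, J. Phys. A {\bf 28}, 3645 (1995).
\bibitem{Ozeki03} Y. Ozeki, {\it Dynamical gauge theory for the $XY$ gauge
glass model}, J. Phys. A {\bf 36}, 2673 (2003).
\bibitem{NF} D. R. Nelson and D. S. Fisher,
Phys. Rev. B {\bf 16}, 4945 (1977).
\bibitem{DMS} K. Damle, S. N. Majumdar and S. Sachdev,
{\it Phase ordering kinetics of the Bose gas}, arXiv:cond-mat/9511058.
\bibitem{NER} {\it Coarsening of two dimensional XY model with Hamiltonian
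dynamics: Logarithmically divergent vortex mobility}, arXiv:1211.1462.
\bibitem{MS} O. A. McBryan and T. Spencer,
Commun. Math. Phys. {\bf 53}, 299 (1977).
\bibitem{FS} J. Fr\"ohlich and T. Spencer,
Commun. Math. Phys. {\bf 81}, 527 (1981).
\bibitem{PW} J. Park and W. Wu, {\it Two dimensional Villain model in the BKT
phase}, arXiv:2610.10083.
\bibitem{GS} C. Garban and T. Spencer, {\it Continuous symmetry breaking along
the Nishimori line}, arXiv:2109.01617.
\bibitem{Mermin} N. D. Mermin, J. Math. Phys. {\bf 8}, 1061 (1967).
\bibitem{LY} M. Lewenstein and L. You, Phys. Rev. Lett. {\bf 77}, 3489 (1996).
\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo,
J. Stat. Phys. {\bf 19}, 499 (1978).
\bibitem{Mazur} P. Mazur, Physica {\bf 43}, 533 (1969).
\bibitem{AMMSS} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly and
N. Srivastava, {\it Group synchronization on grids}, arXiv:1706.08561.
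\bibitem{BH} S. Bravyi and J. Haah,
Phys. Rev. Lett. {\bf 111}, 200501 (2013).
\bibitem{NK} H. Nishimori and H. Kawamura,
J. Phys. Soc. Jpn. {\bf 62}, 3266 (1993).
\end{thebibliography}
\end{document}
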